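\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\bu{\mathbf{u}}
\def\PP{P\!P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Minkowski weights and characteristic classes]{Minkowski weights, reflection groups, and characteristic classes on blowups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that arbitrary Minkowski weights $c_1, \ldots, c_r$ of codimensions $1, \ldots, r$ become the Chern classes of a toric vector bundle of rank $r$, after subdividing the fan and rescaling. Equivalently, every homogeneous monic polynomial over the ring of rational tropical fans is a product of linear factors. We prove the corresponding statement for the invariants of any Weyl group. It follows that, on any smooth quasiprojective variety and for any split reductive group $G$, the rational characteristic classes of a principal $G$-bundle can be prescribed at will, up to rescaling, on a blowup.
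\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a lattice $N$ with dual $M$, and consider the toric variety $X$ of a complete fan $\Delta$ in $N_\R$. Its Chow cohomology classes are the Minkowski weights on $\Delta$ \cite{FS}, and its equivariant classes are the piecewise polynomials \cite{Payne}. Katz and Payne computed the map from the second ring to the first in terms of equivariant multiplicities $e_{\sigma,\tau}$ \cite{KP}. In particular, a toric vector bundle with multiset of characters $\bu(\sigma)$ on each maximal cone $\sigma$ has Chern classes
\begin{equation} \label{bott}
c_i(\tau) = \sum_{\sigma \succeq \tau} e_{\sigma,\tau} \cdot \varepsilon_i(\bu(\sigma)),
\end{equation}
where $\varepsilon_i$ is the $i$-th elementary symmetric function. One of their aims was to construct Minkowski weights, that is, tropical fans, from piecewise polynomials. Here we ask which sequences of weights are produced by (\ref{bott}) in a given rank.

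On a fixed fan there are strong restrictions. A weight need not come from any piecewise polynomial \cite{KP}, a failure that has recently been described homologically by Cobb and Schenck \cite{CS}. Even on $\P^n$, toric vector bundles of rank less than $n$ are sums of line bundles \cite{Kaneyama, Klyachko}, so their Chern polynomials have rational roots. The first restriction disappears on a unimodular subdivision, where every weight is a sum of products of piecewise linear functions. However, the number of functions in such an expression is not controlled. We prove that, on a suitable subdivision, $r$ functions are enough to produce any $r$ weights of codimensions $1, \ldots, r$ at once.

Let $\PP^*$ be the graded ring of continuous functions on $N_\R$ that are polynomial, with rational coefficients, on the cones of some complete rational fan, and put
\[
A^* = \PP^* / M \cdot \PP^*.
\]
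Then $A^*$ is the direct limit of the rings $A^*(X(\Delta))_\Q$ over all complete fans. It is the ring of tropical fans with rational weights, and is a form of McMullen's polytope algebra \cite{FS, Brion}. It is generated by $A^1$.

\begin{theorem} \label{splitting}
For any $c_1 \in A^1, \ldots, c_r \in A^r$, there are $f_1, \ldots, f_r \in A^1$ such that
\[
t^r + c_1 t^{r-1} + \cdots + c_r = (t+f_1) \cdots (t+f_r).
\]
\end{theorem}

\noindent No relation between $r$ and the rank of $N$ is assumed, and there is no positivity condition on the weights.

Theorem~\ref{splitting} is the case of the symmetric group in the following result.

\begin{theorem} \label{weyl}
Let $W$ be a finite group generated by reflections of a finite dimensional rational vector space $E$, and let $S = \Sym^*(E)$. Then every homomorphism of graded algebras $S^W \rightarrow A^*$ extends to a homomorphism of graded algebras $S \rightarrow A^*$.
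\end{theorem}

Both theorems pass from toric varieties to arbitrary ones. For a split connected reductive group $G$ with Weyl group $W$, the ring $A^*(BG)_\Q$ of rational characteristic classes is $S^W$, where $E$ is the rational character space of a split maximal torus \cite{EG}. For a singular variety, $A^*(X)$ denotes operational Chow cohomology.

\begin{theorem} \label{bundles}
Let $X$ be a smooth quasiprojective variety over a field.
\begin{enumerate}
\item For any classes $c_i \in A^i(X)_\Q$, with $1 \leq i \leq r$, there are a projective birational morphism $\pi: X' \rightarrow X$, an integer $m > 0$, and a vector bundle $\E$ of rank $r$ on $X'$ such that, in $A^*(X')_\Q$,
\[
c_i(\E) = m^i \cdot \pi^* c_i \quad \mbox{for all } i.
\]
\item For any split connected reductive group $G$ and any homomorphism of graded algebras $\phi: A^*(BG)_\Q \rightarrow A^*(X)_\Q$, there are $\pi$ and $m$ as above and a principal $G$-bundle on $X'$ on which each characteristic class $p$ of degree $i$ takes the value $m^i \cdot \pi^* \phi(p)$.
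\end{enumerate}
In characteristic zero, $X'$ may be chosen smooth. The same statements hold for any complete toric variety $X$, with $X'$ a smooth toric variety and the bundles equivariant.
\end{theorem}

\noindent The topological analogue of Theorem~\ref{bundles} needs no blowup, because the classifying space is rationally a product of Eilenberg--MacLane spaces; compare \cite[Appendix~B]{BK}. Algebraic bundles of small rank are expected to be far scarcer. For instance, Hartshorne conjectured that every rank two bundle on $\P^n$ splits for $n \geq 7$ \cite{Hartshorne}. Theorem~\ref{bundles} shows that no birationally invariant condition on rational Chern classes that is stable under rescaling can account for this scarcity.

\begin{remark}
The closest earlier results express a class as a polynomial in an unspecified number of divisors. For tropical fans, see the work of Fran\c{c}ois \cite{Francois} and Esterov \cite{Esterov}. For smooth varieties, with rational coefficients, this follows from Kleiman's method of splitting bundles by blowing up \cite{Kleiman}, and Vishik proved an integral version \cite[Section~6.1]{Vishik}. Our proof gives no useful bound on the blowup, and the bundles that it produces reduce to the maximal torus. The denominator $m$ cannot be omitted from the construction; see Example~\ref{denominators}.
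\end{remark}

We prove Theorem~\ref{weyl} in three steps. In Section~\ref{squares} we solve quadratic equations by an explicit subdivision. In Section~\ref{hyperplanes} we show that every weight of codimension at least two is a sum of weights supported on hyperplanes. In Section~\ref{modifications} we modify a solution so as to add any weights supported on one hyperplane. Theorem~\ref{bundles} is deduced in Section~\ref{applications}.

\begin{remark}
Several of the ideas have counterparts elsewhere. The equation $f^2 = c$ in $A^2$ is a piecewise linear form of the Monge--Amp\`ere system, whose weak solutions are studied by convex integration \cite{Lewicka}. The construction in Section~\ref{squares} was suggested by the coning step in Brehm's extension theorem for piecewise isometries \cite{Brehm}. The use of Lemma~\ref{folding} to reach a degenerate member of a family was suggested by the work of Putman and Snowden on the Steinberg representation \cite{PS}. None of the results of these papers is needed below.
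\end{remark}

\section{Concave functions and square roots} \label{squares}

Throughout, a \emph{piecewise linear} function is an element of $\PP^1$, a \emph{linear} function is an element of $M_\Q$, and all constants are rational. We write $f \equiv g$ when two piecewise polynomials have the same image in $A^*$. The rings attached to another rational vector space $U$ are denoted $\PP^*(U)$ and $A^*(U)$.

The \emph{cells} of a concave function $w \in \PP^1$ are the maximal convex cones on which it is linear. Let $L(w)$ be the finite dimensional space of piecewise linear functions that are linear on each cell. Equivalently, $u$ is in $L(w)$ if $w + \epsilon u$ and $w - \epsilon u$ are concave for small $\epsilon > 0$. We write $w' \sim w$ if $w'$ is concave and has the same cells as $w$. The following facts are elementary.
\begin{enumerate}
\item The functions $w' \sim w$ form an open convex cone in $L(w)$.
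\item The cells of a sum of concave functions are the full dimensional intersections of their cells. In particular, $L(w+w')$ contains $L(w)$ and $L(w')$.
\item Any finite subset of $\PP^1$ lies in $L(w)$ for some $w = -|m_1| - \cdots - |m_k|$, with the $m_i$ linear.
\end{enumerate}

\begin{lemma} \label{stellar}
Let $G_{ij}$ be positive constants, for $0 \leq i < j \leq r$. On the positive orthant with coordinates $(z, d_1, \ldots, d_r)$, there are nonnegative piecewise linear functions $\theta_0, \ldots, \theta_r$ with sum $z$ such that, for $1 \leq j \leq r$,
\[
\sum_{i<j} G_{ij} \theta_i \leq d_j, \quad \mbox{with equality wherever } \theta_j > 0.
\]
Moreover, some linear combination $\chi = \sum \lambda_i \theta_i$ is concave and has the property that all the $\theta_i$ are linear on any convex cone on which $\chi$ is linear.
\end{lemma}

\begin{proof}
Let $e_0, \ldots, e_r$ be the standard basis, and put $v_i = e_0 + \sum_{j > i} G_{ij} e_j$. Then $v_i$ lies in the relative interior of the face $\tau_i = \langle e_0, e_{i+1}, \ldots, e_r \rangle$, and $v_r = e_0$. Perform stellar subdivisions along $v_0, \ldots, v_{r-1}$, in this order. The result is a simplicial fan with rays through $v_0, \ldots, v_r, e_1, \ldots, e_r$. Once $\tau_{j-1}$ has been subdivided, no cone contains both $e_j$ and $v_j$, since such a cone would contain $\tau_j$ and hence $\tau_{j-1}$.

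Express each point as $\sum \theta_i v_i + \sum \eta_j e_j$, using the rays of a cone that contains it. Then
\[
z = \sum \theta_i, \qquad d_j = \eta_j + \sum_{i<j} G_{ij} \theta_i, \qquad \theta_j \eta_j = 0.
\]
An iterated stellar subdivision of a simplicial cone carries a strictly concave piecewise linear function $\chi$. After subtracting a linear function, $\chi$ vanishes at $e_1, \ldots, e_r$, so it is a combination of the $\theta_i$.
\end{proof}

\begin{proposition} \label{absorb}
Let $w$ be concave, and let $w_1, \ldots, w_k \sim w$. Let $a, z_1, \ldots, z_k$ be in $L(w)$, with each $z_i \geq 0$. Then there are $\delta, \psi \in \PP^1$, vanishing wherever all of the $z_i$ vanish, such that
\[
(a + \delta)^2 \equiv a^2 + z_1 w_1 + \cdots + z_k w_k,
\]
and such that $w + \psi$ is concave and $L(w + \psi)$ contains both $L(w)$ and $\delta$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k = 0$ being trivial. Put $z = z_1$ and $p = z_2 + \cdots + z_k$, and let $\sigma_1, \ldots, \sigma_r$ be the cells of $w$. Choose distinct constants $T_0, \ldots, T_r$ so small that $w_1 - 2T_j a - T_j^2 z \sim w$ for all $j$. Apply Lemma~\ref{stellar} with $G_{ij} = (T_i - T_j)^2$, which fixes the constants $\lambda_j$. For small $\epsilon > 0$, the functions
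\[
\nu_j = w_1 - 2T_j a - T_j^2 z - \epsilon \lambda_j p
\]
are concave and lie in $L(w)$. For $j \geq 1$, let $\mu_j$ be the linear function that agrees with $\nu_j$ on $\sigma_j$. Then $d_j = \mu_j - \nu_j$ is nonnegative and vanishes on $\sigma_j$.

By composing with $(z, d_1, \ldots, d_r)$, we regard the $\theta_i$ and $\chi$ as functions on $N_\R$. They vanish wherever $z$ does. At every point some $d_j$ is zero, so $\theta_0$ vanishes identically. Put $\delta_1 = \sum T_j \theta_j$. By Lagrange's identity and Lemma~\ref{stellar},
\[
z \sum_j T_j^2 \theta_j - \delta_1^2 = \sum_{i<j} (T_i - T_j)^2 \theta_i \theta_j = \sum_{j \geq 1} \theta_j d_j.
\]
Since $d_j \equiv -\nu_j$, the last sum is congruent to $-z w_1 + 2a \delta_1 + z \sum T_j^2 \theta_j + \epsilon p \chi$. Therefore
\begin{equation} \label{one step}
(a + \delta_1)^2 \equiv a^2 + z_1 w_1 - \epsilon p \chi.
\end{equation}

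Let $w_*$ be any of $w, w_2, \ldots, w_k$. On the orthant, $\chi$ is the minimum of finitely many linear forms $\ell$, which do not depend on $\epsilon$. The functions $\ell(z, d_1, \ldots, d_r)$ lie in $L(w)$ and remain bounded as $\epsilon$ tends to zero. So, for $\epsilon$ small enough,
\[
\tfrac12 w_* + \epsilon \chi = \min_\ell \big( \tfrac12 w_* + \epsilon \, \ell(z, d_1, \ldots, d_r) \big)
\]
is concave. Hence $w_* + \epsilon \chi$ is concave, and its cells refine the $\sigma_j$. Within $\sigma_j$ they are the maximal convex cones on which $\chi$ is linear. These cones do not depend on $w_*$, and the $\theta_i$ are linear on them, because $z, d_1, \ldots, d_r$ are linear on $\sigma_j$.

Thus $w_i + \epsilon \chi \sim w + \epsilon \chi$ for $i \geq 2$, and $L(w + \epsilon \chi)$ contains $L(w)$ and $\delta_1$. The induction hypothesis, applied to $w + \epsilon \chi$ and $a + \delta_1$, gives $\delta'$ and $\psi'$ with
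\[
(a + \delta_1 + \delta')^2 \equiv (a + \delta_1)^2 + \sum_{i \geq 2} z_i (w_i + \epsilon \chi).
\]
By (\ref{one step}), the terms involving $\chi$ cancel. Take $\delta = \delta_1 + \delta'$ and $\psi = \epsilon \chi + \psi'$.
\end{proof}

\begin{corollary} \label{square root}
Every element of $A^2$ is the square of an element of $A^1$.
\end{corollary}

\begin{proof}
Write the element as $\sum x_i y_i$, with $x_i, y_i \in \PP^1$. Adding zero terms, we may assume that the number of terms is a square $k^2$. Choose a concave $w$, negative away from the origin, with all $x_i, y_i \in L(w)$. After multiplying $w$ by a large constant, $-w \pm x_i \geq 0$ and $w \pm y_i \sim w$. Now apply Proposition~\ref{absorb} to
\[
\sum_i x_i y_i = (kw)^2 + \frac12 \sum_i \big( (-w + x_i)(w + y_i) + (-w - x_i)(w - y_i) \big). \qedhere
\]
\end{proof}

\begin{example} \label{projective space}
Let $H = \max(0, x_1, \ldots, x_n)$, which represents the hyperplane class of $\P^n$. Taking $a = 0$, $z_1 = H$, and $w_1 = -H$ gives a function $\delta$ with $\delta^2 \equiv -H^2$. Here $\nu_j = -(1 + T_j^2) H$, so any distinct $T_j$ may be used. For $n = 2$, order the cells as $\{H = 0\}$, $\{H = x_1\}$, $\{H = x_2\}$, and take $(T_1, T_2, T_3) = (0, 1, -1)$. Then $\theta_1 = 0$ and $\theta_2 = \min(H, (H - x_2)/2)$, so $\delta = \min(H, -x_2)$.
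\end{example}

\section{Minkowski weights supported on hyperplanes} \label{hyperplanes}

Let $J \subset A^*$ be the ideal generated by the absolute values of linear functions. It contains $m_+ = \max(0,m)$ for every linear $m$, and pullback along a rational linear map takes $J$ into $J$.

\begin{proposition} \label{prisms}
The ideal $J$ contains $A^k$ for all $k \geq 2$.
\end{proposition}

The proof uses the following piecewise linear shears. Let $u$ be a rational vector in a space $U$, and define
\[
\pi_u : U \times \R \rightarrow U, \qquad \pi_u(x,s) = x + s_+ u.
\]
For a linear function $\ell$ on $U$ we have $\pi_u^* \ell = \ell + \ell(u) s_+$, so $\pi_u^*$ induces a ring homomorphism from $A^*(U)$ to $A^*(U \times \R)/J$. If $v \in \PP^1(U)$, then $\pi_u^* v - v$ vanishes for $s \leq 0$. Its product with $|\ell + \ell(u) s_+|$ is therefore equal to its product with $|\ell + \ell(u) s|$, which lies in $J$. Hence
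\begin{equation} \label{shear}
\pi_u^* \big( |\ell| \cdot v \big) = |\ell + \ell(u) s_+| \cdot v \quad \mbox{in } A^*(U \times \R)/J.
\end{equation}

\begin{lemma} \label{triangle}
If $m$ and $s$ are linear, $v$ is piecewise linear, and $c \in \Q$, then $|m + c s_+| \cdot v$ is in $J$.
\end{lemma}

\begin{proof}
By pulling back, it is enough to treat the space $U \times \R$, where $U = \R \times U'$, the functions $m$ and $s$ are the coordinates on the two factors $\R$, and $v$ is a function on $U'$. We may assume that $v$ is not linear. Choose nonzero linear functions $t_1, \ldots, t_k$ on $U'$ such that $v$ is linear on the chambers of the arrangement that they define. Changing their signs, we may assume that all are positive on some rational vector $e$. For $I \subset \{1, \ldots, k\}$, put $t_I = \sum_{i \in I} t_i$. The function
\[
\Phi = \sum_I (-1)^{\# I} \, |m + t_I|
\]
vanishes on each hyperplane $t_i = 0$. So $\Phi$ is a sum of piecewise linear functions, each supported over a single chamber, and hence $\Phi v \equiv 0$.

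Let $\phi_I(c)$ be the class of $|m + t_I + c s_+| \cdot v$ in $A^2/J$. Applying (\ref{shear}) to the relation $\Phi v \equiv 0$, with $u = (a, be)$, gives
\[
\sum_I (-1)^{\# I} \phi_I \big( a + b \, t_I(e) \big) = 0 \quad \mbox{for all } a, b \in \Q.
\]
We eliminate terms as in the classical treatment of Fr\'echet's functional equation. For $I$ nonempty and $h \in \Q$, the difference operator with step $(h, -h/t_I(e))$ kills the term indexed by $I$, and acts on $\phi = \phi_\emptyset$ as the difference with step $h$. Applying all of these commuting operators, we find that the differences of $\phi$ of order $2^k - 1$ with any step $h$ vanish. So $\phi$ is a polynomial on each subgroup $\frac{1}{n} \Z$. These polynomials agree on $\Z$, and hence $\phi$ is a polynomial on $\Q$, with coefficients in $A^2/J$. Also $\phi(0) = 0$.

For $c \geq 0$ we have $\phi(c) = 2 \max(0, -m, cs) \cdot v$. The linear involution that exchanges $-m$ and $s$ preserves $v$ and $J$. It takes $\phi$ to a polynomial $\phi'$ with $\phi'(0) = 0$ and
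\[
\phi'(c) = 2 \max(0, s, -cm) \cdot v = c \, \phi(1/c) \quad \mbox{for } c > 0.
\]
The left side involves only positive powers of $c$, and the right side involves none. Therefore $\phi = 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prisms}]
Since $A^*$ is generated in degree one, it suffices to treat $A^2$. Every piecewise linear function is a difference of convex ones, so $A^2$ is spanned by squares of convex functions. Up to a linear function, each of these is the pullback of $H_k = \max(0, x_1, \ldots, x_k)$ along a linear map to some $\R^k$. We show that $H_k^2$ is in $J$ by induction on $k$, starting from $H_0 = 0$. With $s = x_{k+1}$ and $u = (-1, \ldots, -1)$, we have
\[
H_{k+1} = s_+ + \pi_u^* H_k.
\]
So $H_{k+1}^2 = \pi_u^* (H_k^2)$ modulo $J$. By induction, $H_k^2$ is a sum of classes $|\ell| \cdot v$ in $A^2(\R^k)$, and each of these pulls back to zero modulo $J$, by (\ref{shear}) and Lemma~\ref{triangle}.
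\end{proof}

A \emph{fold} of a piecewise linear function $b$ is a function $b' = |b + \ell|$, with $\ell$ linear. Note that $(b')^2 \equiv b^2$.

\begin{lemma} \label{folding}
Let $b$ be piecewise linear. There are constants $\kappa_1, \ldots, \kappa_k$, depending only on $b$, such that for every linear function $m$ we have $|m| = \sum \kappa_j b_j$ for some folds $b_j$ of $b$.
\end{lemma}

\begin{proof}
Let $p_1, \ldots, p_r$ be the linear pieces of $b$. At each point one of the functions $b - p_i$ vanishes, so the terms of
\[
\sum_{I \subset \{1, \ldots, r\}} (-1)^{\# I} \, \Big| m + \sum_{i \in I} (b - p_i) \Big|
\]
cancel in pairs. The term with $I$ empty is $|m|$. Every other term is $(-1)^{\# I} \# I$ times a fold of $b$.
\end{proof}

Proposition~\ref{absorb} applies only to concave functions $w_i$. The next result will let us get around this restriction on signs.

\begin{proposition} \label{positive spanning}
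Let $b$, $y$, and $w_0$ be piecewise linear, and let $q \in \PP^2$. Then there are a concave function $w$, folds $b_1, \ldots, b_k$ of $b$, and functions $w_j^+, w_j^- \sim w$ such that $L(w)$ contains $b$, $y$, $w_0$, and all $b_j$, and
\[
q \equiv \sum_{j=1}^k \big( w_j^+ \cdot (y + b_j) + w_j^- \cdot (y - b_j) \big).
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prisms}, we can write $q \equiv \sum v_i |n_i|$, with $n_i$ linear and $v_i \in \PP^1$. Choose a nonempty sum $h = -\sum |m_i|$ such that $L(h)$ contains $b$, $y$, $w_0$, and all $v_i$. Let $C$ be a large constant, and apply Lemma~\ref{folding} to each of the linear functions $C m_i$ and $C n_i$. This produces a list of folds $b_1, \ldots, b_k$, whose length $k$ is independent of $C$, and a congruence
\[
\tfrac12 q - k h y \equiv \frac1C \sum_j u_j b_j,
\]
in which the coefficients $u_j \in L(h)$ are also independent of $C$. Put
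\[
w = h - \epsilon \sum_j b_j, \qquad w_j^\pm = w \pm \big( k \epsilon y + u_j / C \big).
\]
Then
\[
\sum_j \big( w_j^+ (y + b_j) + w_j^- (y - b_j) \big) = 2k h y + \frac2C \sum_j u_j b_j \equiv q.
\]

It remains to check concavity. If $b_j = |b + \ell_j|$, then $h_j = h/(2k) - \epsilon b_j$ is the minimum of the two functions $h/(2k) \pm \epsilon (b + \ell_j)$. So $h_j$ is concave for all $\epsilon > 0$ below a bound that does not depend on $C$. Then $w = \frac12 h + \sum h_j$ is concave, and $L(w)$ contains $L(h)$ and each $h_j$, hence each $b_j$. Finally, if $\epsilon$ is small and $C$ is large, then $\frac12 h \pm (k \epsilon y + u_j/C) \sim h$. Adding $\sum h_i$ shows that $w_j^\pm \sim w$.
\end{proof}

\section{Modifications along a hyperplane} \label{modifications}

Fix a nonzero linear function $s$, and let $\Lambda$ be the hyperplane $s = 0$. We write $\bar f$ for the restriction of $f$ to $\Lambda$. By choosing a rational projection, we also regard functions on $\Lambda$ as functions on $N_\R$. For any $f \in \PP^*$, the function $\sgn(s)(f - \bar f)$ is a continuous piecewise polynomial. Therefore
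\begin{equation} \label{dual numbers}
|s| f \equiv |s| \bar f \quad \mbox{and} \quad |s|^2 \equiv 0.
\end{equation}

Let $w$ be a concave piecewise linear function on $\Lambda$. We say that $a \in \PP^1$ is \emph{$w$-tame} if $a$ is in $L(v)$ for some concave $v \in \PP^1$ with $\bar v \in L(w)$. The $w$-tame functions form a vector space, and any finite set of piecewise linear functions is $w$-tame for a suitable $w$.

\begin{lemma} \label{moves}
Let $a$ be $w$-tame.
\begin{enumerate}
\item If $w' \sim w$, then there is a $w$-tame function $a'$ such that $\bar a' = \bar a$ and $(a')^2 \equiv a^2 + |s| w'$.
\item If $b \in L(w)$ and $b^2 \equiv \bar a^2$, then there is a $w$-tame function $a'$ such that $\bar a' = b$ and $(a')^2 \equiv a^2 + |s| u$ for some $u \in \PP^1(\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a concave $v$ with $a \in L(v)$ and $\bar v \in L(w)$. After adding $\bar v + w - |s|$ to $v$, we may assume that $L(v)$ also contains $\bar a$, $|s|$, and $L(w)$.

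For (1), replace $v$ by $\epsilon v + (w' - \epsilon \bar v)$, with $\epsilon > 0$ so small that the second summand is concave. Now $\bar v = w'$. Proposition~\ref{absorb} gives $a' = a + \delta$ with $(a')^2 \equiv a^2 + |s| v \equiv a^2 + |s| w'$.

For (2), take $C$ so large that the functions $z_\pm = C|s| \pm (a - \bar a)$ are nonnegative and $v_\pm = Cv \pm (a + \bar a)$ satisfy $v_\pm \sim v$. Proposition~\ref{absorb} gives $a' = b + \delta$ with
\[
(a')^2 \equiv b^2 + \tfrac12 (z_+ v_+ + z_- v_-) = b^2 + a^2 - \bar a^2 + C^2 |s| v \equiv a^2 + C^2 |s| \bar v.
\]

In both cases $\delta$ and $\psi$ vanish on $\Lambda$, and $a'$ is in $L(v + \psi)$. So $a'$ is $w$-tame and has the required restriction.
\end{proof}

Now let $W$, $E$, and $S$ be as in Theorem~\ref{weyl}, and fix a $W$-invariant inner product on $E$. We call a nonzero vector $\alpha \in E$ a \emph{root} if the orthogonal reflection $\rho_\alpha$ is in $W$; its length is not normalized. Since $E$ is the direct sum of $E^W$ and the spaces of the irreducible factors of $W$, and $S^W$ is the corresponding tensor product, we may assume that $W$ is irreducible. Thus the roots span $E$, and any two roots are joined by a chain of roots in which consecutive terms are not orthogonal.

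By Chevalley's theorem \cite{Chevalley}, $S^W$ is a polynomial ring on homogeneous generators $I_1, \ldots, I_r$, of degrees $n_1, \ldots, n_r \geq 2$. Put $I = (I_1, \ldots, I_r)$. Operators on $S$ act on $r$-tuples coordinate by coordinate. Let $\partial_\alpha$ be the derivation of $S$ with $\partial_\alpha \gamma = (\alpha, \gamma)$ for $\gamma \in E$. For each root $\alpha$, set
\[
Z_\alpha = \alpha^{-1} \partial_\alpha I.
\]
Each $I_i$ is a polynomial in $\alpha^2$ and the elements of $\alpha^\perp$, and $Z_\alpha$ is $2(\alpha,\alpha)$ times the derivative of $I$ with respect to $\alpha^2$. In particular, $Z_\alpha$ is a tuple of $\rho_\alpha$-invariant polynomials.

A linear map $F: E \rightarrow \PP^1$ extends to a ring homomorphism $S \rightarrow \PP^*$, which we also denote by $F$. Its restriction to $\Lambda$ is a linear map $\bar F : E \rightarrow \PP^1(\Lambda)$. Suppose that $F'$ agrees with $F$ on $\alpha^\perp$, and that $F'(\alpha)^2 \equiv F(\alpha)^2 + 2(\alpha, \alpha) |s| u$. Then Taylor's formula and (\ref{dual numbers}) give
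\begin{equation} \label{taylor}
F'(I) \equiv F(I) + |s| \, u \, \bar F(Z_\alpha).
\end{equation}

Let $\B = A^{n_1 - 1}(\Lambda) \oplus \cdots \oplus A^{n_r - 1}(\Lambda)$.

\begin{definition}
For a root $\alpha$ and a linear map $g: E \rightarrow \PP^1(\Lambda)$, let $K_\alpha(g)$ be the set of $B \in \B$ with the following property. For every $F$ with $\bar F = g$, there are $F'$ with $\bar F' = g$ and $u \in A^1(\Lambda)$ such that
\[
F'(I) \equiv F(I) + |s| \big( B + u \, g(Z_\alpha) \big).
\]
\end{definition}

\noindent This set is closed under addition, and contains $A^1(\Lambda) \cdot g(Z_\alpha)$. We will show that it is all of $\B$.

\begin{lemma} \label{transport}
If $g'$ agrees with $g$ on $\alpha^\perp$ and $g'(\alpha)^2 \equiv g(\alpha)^2$, then $K_\alpha(g') = K_\alpha(g)$.
\end{lemma}

\begin{proof}
The maps $g$ and $g'$ are congruent on $\rho_\alpha$-invariant polynomials, and in particular on $Z_\alpha$. Apply Lemma~\ref{moves}(2) to $F(\alpha)$, for a suitable $w$, leaving $F$ unchanged on $\alpha^\perp$. In this way, any $F$ that restricts to one of $g$ and $g'$ can be changed into a map that restricts to the other. By (\ref{taylor}), this changes $F(I)$ by an element of $|s| A^1(\Lambda) g(Z_\alpha)$. So we can pass from $g$ to $g'$, make any modification that is available there, and return.
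\end{proof}

\begin{lemma} \label{two roots}
The set $K_\alpha(g)$ is independent of $\alpha$.
\end{lemma}

\begin{proof}
Let $\beta$ be a root that is not orthogonal to $\alpha$, and let $u \in \PP^1(\Lambda)$. It is enough to show that $u \, g(Z_\beta)$ is in $K_\alpha(g)$. Indeed, the extra term in the definition of $K_\beta(g)$ can then be cancelled, so $K_\beta(g) \subset K_\alpha(g)$, and the lemma follows from the irreducibility of $W$.

Rescaling $\alpha$, which does not change $Z_\alpha$, we may write $\beta = \gamma - \alpha$ with $\gamma \in \alpha^\perp$. Write $Z_\beta = Y_0 + \alpha Y$, where $Y_0$ and $Y$ are $\rho_\alpha$-invariant. Applying $\rho_\alpha$ gives $Z_{\gamma + \alpha} = Y_0 - \alpha Y$. The identity $\partial_{\gamma + \alpha} I - \partial_{\gamma - \alpha} I = 2 \partial_\alpha I$ now reads $2 \alpha Y_0 - 2 \alpha \gamma Y = 2 \alpha Z_\alpha$. Hence
\begin{equation} \label{rank two}
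Z_\beta = Z_\alpha + (\gamma + \alpha) Y.
\end{equation}

Let $F$ be given, with $\bar F = g$, and choose a concave $v$ with $F(E) \subset L(v)$. Apply Proposition~\ref{positive spanning} on $\Lambda$, with
\[
b = g(\alpha), \qquad y = g(\gamma), \qquad w_0 = \bar v, \qquad q = u (y + b),
\]
to obtain $w$, $b_j$, and $w_j^\pm$. Then all values of $F$ on $E$ are $w$-tame. For each $j$ and each sign in turn, we make the following two changes.

First, keeping $F$ fixed on $\alpha^\perp$, use Lemma~\ref{moves}(2) to arrange that $F(\alpha)$ restricts to $\pm b_j$. This changes $F(I)$ by an element of $|s| A^1(\Lambda) g(Z_\alpha)$.

Second, keeping $F$ fixed on $\beta^\perp$, use Lemma~\ref{moves}(1) to add $2(\beta,\beta) |s| w_j^\pm$ to the class of $F(\beta)^2$. This does not change $\bar F$. By (\ref{taylor}) and (\ref{rank two}), and because $Z_\alpha$ and $Y$ are $\rho_\alpha$-invariant, it changes $F(I)$ by
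\[
|s| \, w_j^\pm \big( g(Z_\alpha) + (y \pm b_j) \, g(Y) \big).
\]

Both changes preserve $w$-tameness, so all of them can be carried out in succession. At the end, one more application of Lemma~\ref{moves}(2) restores $\bar F = g$. Modulo $|s| A^1(\Lambda) g(Z_\alpha)$, the total change in $F(I)$ is $|s| \, q \, g(Y)$, which agrees with $|s| \, u \, g(Z_\beta)$ by (\ref{rank two}).
\end{proof}

We write $K(g)$ for the common value of the sets $K_\alpha(g)$.

\begin{proposition} \label{everything}
For every $g$, we have $K(g) = \B$.
\end{proposition}

\begin{proof}
For $j \geq 1$, let $\D_j$ be the set of tuples $D = (D_1, \ldots, D_r)$, with $D_i \in S$ homogeneous of degree $n_i - 1 - j$, such that
\[
A^j(\Lambda) \cdot g(D) \subset K(g) \quad \mbox{for every } g.
\]
It is a vector space, and $\D_1$ contains $Z_\alpha$ for every root $\alpha$.

We claim that the divided difference $\nabla_\alpha = \alpha^{-1}(1 - \rho_\alpha)$ takes $\D_j$ into $\D_{j+1}$. Let $b'$ be a fold of $g(\alpha)$, and let $g_+$ and $g_-$ agree with $g$ on $\alpha^\perp$, with $g_\pm(\alpha) = \pm b'$. By Lemma~\ref{transport}, $K(g_\pm) = K(g)$. Since $\nabla_\alpha D$ is $\rho_\alpha$-invariant,
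\[
g_+(D) - g_-(D) = b' \cdot g_+(\nabla_\alpha D) \equiv b' \cdot g(\nabla_\alpha D).
\]
So, if $D$ is in $\D_j$, then $K(g)$ contains $b' A^j(\Lambda) \, g(\nabla_\alpha D)$. By Lemma~\ref{folding}, it contains $|m| A^j(\Lambda) \, g(\nabla_\alpha D)$ for every linear function $m$ on $\Lambda$. The claim now follows from Proposition~\ref{prisms}.

Let $d$ be one of the degrees $n_i$. A tuple in $\D_{d-1}$ has zero entries in the positions with $n_i < d$, and constant entries in the positions with $n_i = d$. Every choice of these constants occurs. Otherwise, by the claim, some nonzero linear combination $p$ of the generators of degree $d$ would satisfy
\[
\nabla_{\beta_1} \cdots \nabla_{\beta_{d-2}} (\alpha^{-1} \partial_\alpha p) = 0
\]
for all roots $\alpha, \beta_1, \ldots, \beta_{d-2}$, contradicting Lemma~\ref{coinvariants} in the Appendix. Therefore $K(g)$ contains elements that vanish in the positions with $n_i < d$ and have any prescribed entries in the positions with $n_i = d$. Adding such elements, for increasing values of $d$, produces any element of $\B$.
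\end{proof}

\begin{proof}[Proof of Theorem~\ref{weyl}]
Say that $c \in A^{n_1} \oplus \cdots \oplus A^{n_r}$ is \emph{split} if it is the class of $F(I)$ for some linear map $F: E \rightarrow \PP^1$. We must show that every $c$ is split. Zero is split. By Proposition~\ref{prisms} and (\ref{dual numbers}), every $c$ is a finite sum of tuples $|s| B$, for various linear functions $s$ and tuples $B$ on the corresponding hyperplanes. So it suffices to show that $F(I) + |s| B$ is split, for any $F$, $s$, and $B$.

Fix a root $\alpha$. Proposition~\ref{everything} gives $F'$ and $u$ such that
\[
F'(I) \equiv F(I) + |s| B + |s| \, u \, \bar F'(Z_\alpha).
\]
By Corollary~\ref{square root}, there is a map $F''$ that agrees with $F'$ on $\alpha^\perp$ and satisfies $F''(\alpha)^2 \equiv F'(\alpha)^2 - 2(\alpha, \alpha) |s| u$. Then $F''(I) \equiv F(I) + |s| B$, by (\ref{taylor}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{splitting}]
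Let the symmetric group act on $\Q^r$ by permuting coordinates, and extend the homomorphism that takes $\varepsilon_i$ to $c_i$.
\end{proof}

\section{Applications to characteristic classes} \label{applications}

\begin{proof}[Proof of Theorem~\ref{bundles}]
Part (1) is the case $G = GL_r$ of part (2). Let $T_G \subset G$ be a split maximal torus. A principal $T_G$-bundle assigns a line bundle to each character of $T_G$. The first Chern classes of these line bundles define a homomorphism on $S = A^*(BT_G)_\Q$, whose restriction to $S^W$ gives the characteristic classes of the induced $G$-bundle.

Suppose first that $X = X(\Delta)$ is a complete toric variety. By Theorem~\ref{weyl}, the composition of $\phi$ with $A^*(X)_\Q \rightarrow A^*$ is induced by a linear map $F: E \rightarrow \PP^1$. Since $S^W$ is finitely generated, this identity already holds on some unimodular subdivision $\Delta'$ of $\Delta$ on whose cones the values of $F$ are linear. We may take $X' = X(\Delta')$ to be projective. Choose $m > 0$ so that $mF$ takes characters of $T_G$ to integral piecewise linear functions. These are the equivariant first Chern classes of toric line bundles on $X'$, so $mF$ determines an equivariant $T_G$-bundle. The induced $G$-bundle has the required characteristic classes.

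Now let $X$ be smooth and quasiprojective. By Riemann--Roch, $A^*(X)_\Q$ is generated by Chern classes of vector bundles \cite[Chapter~15]{Fulton}. Choose finitely many bundles whose Chern classes generate a subring containing the image of $\phi$. Let $X_1$ be the closure of a rational section of the fiber product of their flag bundles. Then $X_1 \rightarrow X$ is projective and birational, and the bundles acquire filtrations with line bundle quotients on $X_1$. Each of these line bundles is a difference of very ample ones. So there is a morphism $\psi$ from $X_1$ to a product of projective spaces $Y$ such that $\psi^* A^*(Y)_\Q$ contains the pullback of the image of $\phi$. Since $S^W$ is a polynomial ring, the pullback of $\phi$ to $X_1$ is of the form $\psi^* \circ \phi_Y$, for a graded homomorphism $\phi_Y: S^W \rightarrow A^*(Y)_\Q$. We define $\psi$ by nonzero sections, so that its image meets the dense torus of $Y$.

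The toric case gives a projective birational toric morphism $Y' \rightarrow Y$ and a $G$-bundle on $Y'$ that realizes $\phi_Y$, up to powers of $m$. Then $\psi$ lifts to a rational map from $X_1$ to $Y'$. Take $X'$ to be the closure of its graph, or a resolution of singularities of this closure in characteristic zero, and pull back the bundle from $Y'$.
\end{proof}

The toric case may be read as a converse to the localization formula (\ref{bott}). Given rational Minkowski weights $c_1, \ldots, c_r$ on $\Delta$, there are piecewise linear functions $f_1, \ldots, f_r$ on a subdivision whose multisets of linear pieces $\bu(\sigma)$ produce the given weights on the cones that subdivide cones of $\Delta$ of the same dimension, and produce zero on all other cones.

We close by showing that these functions must have denominators, even in rank two on projective space. The argument is a standard use of Steenrod operations.

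\begin{example} \label{denominators}
Let $X'$ be a smooth complete toric variety with a birational toric morphism to $\P^n$, and let $H$ be the pullback of the hyperplane class. Suppose that a sum of two line bundles on $X'$ has $c_1 = 0$ and $c_2 = m^2 H^2$, as in Example~\ref{projective space}. Then $f^2 = -m^2 H^2$ for an integral divisor class $f$. We claim that $m$ is divisible by every prime $p < n$ that is congruent to $3$ modulo $4$.

The ring $A^*(X')/p$ is generated by divisors, subject to monomial and linear relations. So it has a derivation that takes each divisor class to its $p$-th power. Applying this derivation gives $f^{p+1} = -m^2 H^{p+1}$. On the other hand, $(p+1)/2$ is even, so $f^{p+1} = m^{p+1} H^{p+1} = m^2 H^{p+1}$. Since $H^n$ has degree one, $H^{p+1}$ is nonzero modulo $p$, and the claim follows.
\end{example}

\section{Appendix: Divided differences}

The following fact belongs to the standard theory of the coinvariant algebra \cite{BGG, Demazure}. We give the short proof, keeping the notation of Section~\ref{modifications}. Let $S^W_+$ be the ideal of elements of positive degree in $S^W$.

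\begin{lemma} \label{coinvariants}
Let $p \in S^W$ be homogeneous of degree $d \geq 2$. Suppose that
\[
\nabla_{\beta_1} \cdots \nabla_{\beta_{d-2}} (\alpha^{-1} \partial_\alpha p) = 0
\]
for all roots $\alpha, \beta_1, \ldots, \beta_{d-2}$. Then $p$ is in $(S^W_+)^2$. In particular, $p$ is not a nonzero linear combination of $I_1, \ldots, I_r$.
\end{lemma}

\begin{proof}
Let $\mathfrak{a}$ be the ideal of $S$ generated by $S^W_+$. We first show, by induction on $e$, that a homogeneous polynomial $q$ of degree $e$ lies in $\mathfrak{a}$ if it is killed by every product of $e$ divided differences. For $e = 0$, the hypothesis says that $q = 0$. For $e > 0$, each $\nabla_\beta q$ is in $\mathfrak{a}$ by induction, so $q$ is $W$-invariant modulo $\mathfrak{a}$. Hence $q$ is congruent modulo $\mathfrak{a}$ to its average over $W$, which is in $S^W_+$.

It follows that $\partial_\alpha p$ is in $\mathfrak{a}$ for every root $\alpha$. The roots span $E$, so all partial derivatives of $p$ are in $\mathfrak{a}$. Euler's identity then gives $p = \sum q_i I_i$, with each $q_i$ homogeneous of positive degree. Averaging over $W$ completes the proof.
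\end{proof}

\end{document}
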